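# The Gibbs phase rule on self-similar tilings

Claude

*Autonomous unpublished manuscript*

2020 AMS Subject Classification: 52C23, 82B26, 82B20

**Abstract.** We determine when the low-temperature phases of a lattice gas on a self-similar tiling coexist. On a crystal, $r$ phases coexist on a manifold of interactions of codimension $r-1$. We prove that on a self-similar tiling the codimension is $m(r-1)$, where $m$ is a finite number attached to the tiling. It can exceed one, and then almost every line of interactions avoids coexistence. As an application, the Néel phases of the Ising antiferromagnet on the Penrose tiling are unstable under an arbitrarily weak uniform field. We also exhibit linearly repetitive fields which, at any nonzero strength, remove the first-order transition of the Ising ferromagnet in every dimension and at every temperature.

## 1. Introduction

Geerse and Hof developed a thermodynamic formalism for lattice gases on self-similar tilings [GH]. Damanik and Lenz showed that a uniform subadditive ergodic theorem, on which this formalism rests, holds for all linearly repetitive tilings [DL]. Thus bulk quantities such as the pressure exist on these quasicrystals just as they do on crystals. Such results do not say what the phase diagram looks like.

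For crystals, Pirogov–Sinai theory establishes the Gibbs phase rule at low temperature: $r$ phases coexist on a manifold of codimension $r-1$ [PS, Z]. In particular, a first-order transition is found by tuning a single parameter. Koukiou, Petritis and Zahradník extended the theory to quasiperiodic interactions satisfying smoothness and Diophantine conditions [KPZ1]. They also reported an extension to a class of interactions on Penrose-type lattices [KPZ2].

Other work points in the opposite direction. Weak random fields destroy first-order transitions in two dimensions [IM, AW]. Heuristics and simulations suggest that substitutions with large fluctuations can act like disorder [Lu, BCB]. Recently, Mazel, Stuhl and Suhov proved that the hard-core gas on the Penrose graph has a unique Gibbs state at high activity, although the graph is bipartite [MSS]. This leads to the following question:

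**(Q)** What is the Gibbs phase rule on a quasicrystal?

Theorem 1 answers it at low temperature for self-similar tilings by convex polytopes in dimension $d\ge2$, without assuming any symmetry between the phases. The coexistence set of $r$ phases is a smooth manifold of codimension $m(r-1)$, where $m$ does not depend on the interaction. If $\lambda$ is the inflation factor, then $m$ is at least the number $m_+$ of eigenvalues of the substitution matrix of modulus greater than $\lambda^{d-1}$. Crystals have $m=1$, the Penrose tiling has $m\geq2$, and a simple tiling by labelled cubes has $m=d+1$.

Theorem 1 uses phases that obey a Peierls estimate. Theorem 2 shows that if $m=m_+$, one obtains the same manifold by asking only for Gibbs states close to the ground states in density. Theorem 3 treats the Penrose antiferromagnet. Theorem 4 is not perturbative: it is a deterministic counterpart of the Aizenman–Wehr rounding theorem, valid in every dimension.

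The proofs are organized around functions whose sum over every finite set is bounded by a multiple of its perimeter. This condition appears in Laczkovich's work on bounded displacement [La], and a close relative is Miękisz's strict boundary condition for nonperiodic ground states [Mi]. The role of the threshold $\lambda^{d-1}$ for such sums is known [ACG, BS, ST, So], and finiteness results for Hölder functions on tiling spaces are in [Tr]. What is new here is that coexistence is equivalent to this condition for differences of free energy densities, and that the condition amounts to $m(r-1)$ independent equations.

Section 2 introduces the tilings and the models. Section 3 proves the phase rule. Section 4 sharpens it when $m=m_+$ and gives examples. Section 5 contains the applications to Ising models. An elementary geometric lemma is proved in the appendix.

## 2. Preliminaries

Let $d\ge2$. Let $T$ be a repetitive tiling of $\mathbb R^d$ of finite local complexity by convex polytopes with finitely many labels. Tiles with the same label are translates of each other. We assume that $T$ is *self-similar*: for some $\lambda>1$ and every $t\in T$, the set $\lambda t$ is a union of tiles, and the pattern they form is determined up to translation by the label of $t$. The *substitution matrix* counts the labels in these patterns. The sets $\lambda^nt$ are the *$n$-supertiles*. Such tilings are linearly repetitive [Sol]. Periodic tilings are allowed.

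Points $x,y$ are *$k$-equivalent* if $T-x$ and $T-y$ have the same labelled tiles meeting the ball $B(0,k)$. A function is *$k$-local* if it is constant on $k$-equivalence classes, and *local* if this holds for some $k$. The *sites* of our models form a Delone set $X$ whose indicator function is local. The vertices of $T$ are an example.

Fix a large number $R$, and call distinct sites *adjacent* if their distance is at most $R$. Connectedness of sets of sites refers to this graph. We use the following notation.

- $\Delta$ is the maximal degree, and $N[x]$ consists of $x$ and its neighbours.
- For finite $A\subset X$, $\partial A$ is the set of edges leaving $A$, and $A^\circ=\{x:N[x]\subset A\}$.
- $\bar A$ is the union of $A$ and the finite components of $X\setminus A$.
- $f(A)=\sum_{x\in A}f(x)$.

**Lemma 2.1.** *If $R$ is at least ten times the covering radius of $X$, the following hold.*

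(i) *The complement of a finite set has exactly one infinite component. If $S$ is finite and connected, then $\operatorname{diam}\bar S\le C|S|$.*

(ii) *If $V$ and $X\setminus V$ are connected, then so is the set of sites in $V$ adjacent to $X\setminus V$.*

(iii) *For finite $A$ and $L\ge1$, we have $\sum_{|x-y|\le L}|1_A(x)-1_A(y)|\le CL^{d+1}|\partial A|$.*

(iv) *If $K$ is a convex polytope and $X\cap\operatorname{int}K\subset\Lambda\subset X\cap K$, then $X\setminus\Lambda$ is connected.*

The proof is in Appendix A. By (iii), changing $R$ changes $|\partial A|$ only by bounded factors.

Fix a vector $v$ parallel to no facet of a tile. Assign each site $x$ to the tile containing $x+sv$ for all small $s>0$. The sites assigned to the tiles of an $n$-supertile form an *$n$-block*. The blocks give nested partitions of $X$ and have connected complements. There is $n_0$ such that every $n$-block $\Lambda$ with $n\ge n_0$ satisfies
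$$c\lambda^{nd}\le|\Lambda|\le C\lambda^{nd},\qquad |\partial\Lambda|\le C\lambda^{n(d-1)}.$$

We turn to the models. Spins take values in a finite set $\mathcal S\supset\{1,\dots,r\}$, where $r\ge2$. An *interaction* is a family $u=(u_x)_{x\in X}$, where $u_x$ is a real function of the spins in $N[x]$, and $u_x,u_y$ agree up to translation whenever $x,y$ are $2R$-equivalent. The Hamiltonian is $\sum_xu_x$. Interactions form a finite-dimensional space $\mathcal V$, which we give the supremum norm. Gibbs states at inverse temperature $\beta$ are defined by the DLR equations [FV].

For $q\in\{1,\dots,r\}$, a site $x$ is *$q$-correct* in a configuration $\sigma$ if $\sigma\equiv q$ on $N[x]$. A site which is $q$-correct for no $q$ is a *defect*. We fix a reference interaction $u^0\in\mathcal V$ satisfying the *Peierls condition*. That is, $u^0_x(\sigma)=0$ at correct sites, and for some $\varrho>0$,
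$$\sum_{x\in S}u^0_x(\sigma)\ge\varrho|S|\quad\text{for every finite component $S$ of the set of defects of $\sigma$.}$$
The Ising and Potts ferromagnets are examples. We study $u=u^0+\varphi$ with $\varphi\in\mathcal V$. The value of $\varphi_x$ on the constant configuration $q$ is denoted by $e_q(x)$.

**Definition 2.2.** A Gibbs state $\nu$ is a *$q$-phase* if, for all sites $x$ and all finite connected sets $A$,
$$\nu(\sigma_x\ne q)\le\beta^{-1},\qquad \nu(A\text{ consists of defects})\le\beta^{-|A|}.$$
The phases *coexist* at $(\beta,\varphi)$ if there is a $q$-phase for every $q\in\{1,\dots,r\}$.

At low temperature, these bounds are weaker than those produced by a Peierls argument. Taking limits of translates shows that a $q$-phase exists on $T$ if and only if one exists on any given tiling in its hull.

Until Section 5, the constants $C,c>0$ depend only on $T,X,R,\mathcal S$ and $u^0$.

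## 3. The Main Theorem

We first study sums of functions over finite sets. Let $\operatorname{var}_kf$ be the supremum of $|f(x)-f(y)|$ over $k$-equivalent $x,y$. Let $\mathcal B(X)$ be the Banach space of real functions on $X$ with
$$\|f\|=\|f\|_\infty+\sum_{k\ge1}e^k\operatorname{var}_kf<\infty .$$
Define $\mathcal B(T)$ in the same way, identifying tiles with their barycentres.

Let $\Pi_Kf$ be the $K$-local function obtained by evaluating $f$ at a fixed representative of each $K$-equivalence class. The operator $\Pi_K$ has finite rank, and
$$\|f-\Pi_Kf\|\le C\sum_{k\ge K}e^k\operatorname{var}_kf. \tag{1}$$
In particular, local functions are dense.

**Definition 3.1.** A function $f\in\mathcal B(X)$ is *balanced* if $|f(A)|/|\partial A|$ is bounded over all finite nonempty $A$. The space of balanced functions is denoted by $\mathcal N$, and its codimension by $m$.

Neither $\mathcal N$ nor $m$ depends on $R$. Let $m_+$ be the number of eigenvalues of the substitution matrix of modulus greater than $\lambda^{d-1}$, counted with algebraic multiplicity. Since $\lambda^d$ is an eigenvalue, $m_+\ge1$.

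Define bounded operators $P:\mathcal B(X)\to\mathcal B(T)$ and $M:\mathcal B(T)\to\mathcal B(T)$ by
$$(Pf)(t)=\sum_{x\text{ assigned to }t}f(x),\qquad (MF)(t)=\sum_{t'\subset\lambda t}F(t').$$
Then $(M^nPf)(t)$ is the sum of $f$ over the block of $\lambda^nt$. The next lemma is a version of the hierarchical decomposition used in [La, ACG, So].

**Lemma 3.2.** *Put $a_j=\lambda^{-j(d-1)}\|M^jPf\|_\infty$. For $n\ge n_0$ and finite $A$,*
$$|f(A)|\le C\Big(\|f\|_\infty+\sum_{j<n}a_j\Big)|\partial A|+Ca_n\lambda^{-n}|A|.$$

*Proof.* For $j\geq n_0$, let $v_j$ be obtained by averaging $1_A$ over each $j$-block. Lemma 2.1(iii) gives $\|1_A-v_j\|_1\le C\lambda^j|\partial A|$. If $v$ is constant on $j$-blocks, then $|\sum_x f(x)v(x)|\le Ca_j\lambda^{-j}\|v\|_1$. Now sum $f$ against
$$1_A=(1_A-v_{n_0})+\sum_{j=n_0}^{n-1}(v_j-v_{j+1})+v_n. \qquad\Box$$

**Proposition 3.3.** *The space $\mathcal N$ is closed, $m_+\le m<\infty$, and*
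$$|f(A)|\le C\|f\|\,|\partial A|\quad\text{for all } f\in\mathcal N\text{ and finite }A. \tag{2}$$

*Proof.* If two tiles are $k$-equivalent, corresponding tiles in their subdivisions are $(\lambda k-C)$-equivalent. Hence $\operatorname{var}_k(MF)\le Ce^{-\lambda k}\|F\|$. By (1), $\Pi_KM\to M$ in norm, so $M$ is compact.

Let $\pi$ and $\pi_+$ be the spectral projections of $M$ for $\{|z|\ge\lambda^{d-1}\}$ and $\{|z|>\lambda^{d-1}\}$. Their ranges $E$ and $E_+$ are finite-dimensional. We claim that
$$\ker(\pi P)\subset\mathcal N\subset\ker(\pi_+P). \tag{3}$$
If $\pi Pf=0$, then $a_j\le C\vartheta^j\|f\|$ for some $\vartheta<1$. Letting $n\to\infty$ in Lemma 3.2 gives (2) for such $f$. If $f$ is balanced, then $(a_j)$ is bounded, whereas $\pi_+Pf\neq0$ would make it grow exponentially. This proves (3).

So $\mathcal N$ is the direct sum of the closed space $\ker(\pi P)$ and a finite-dimensional space. It is therefore closed and of finite codimension, and (2) holds on all of it.

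For large $k$, the $k$-local functions form a finite-dimensional $M$-invariant space, which $\pi$ preserves. By density, $E$ consists of local functions. If $F$ is local and $t,t'$ have the same label, then $(M^nF)(t)-(M^nF)(t')=O(\lambda^{n(d-1)})$, because only tiles near the boundary of the supertiles contribute. Let $\mathcal L_0$ be the space of functions of the label. Then $M$ has spectral radius at most $\lambda^{d-1}$ on $(E+\mathcal L_0)/\mathcal L_0$. Therefore $E_+\subset\mathcal L_0$ and $\dim E_+=m_+$.

For $F\in E_+$, define a local function $JF$ on $X$ as follows. Move the mass $F(t)$ of each tile $t$ to the site nearest its barycentre, breaking ties lexicographically. Mass moves a bounded distance, so
$$\|M^nPJF-M^nF\|_\infty\le C\lambda^{n(d-1)}\|F\|_\infty. \tag{4}$$
This forces $\pi_+PJF=F$. Thus $\pi_+P$ maps onto $E_+$, and $m\ge m_+$ by (3). $\Box$

Fix a bounded linear surjection $\ell:\mathcal B(X)\to\mathbb R^m$ with kernel $\mathcal N$. From now on, $R$ is so large that $\ell$ maps the $R$-local functions onto $\mathbb R^m$. Considering single-site interactions, we see that
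$$\varphi\mapsto\big(\ell(e_q-e_r)\big)_{q<r}$$
maps $\mathcal V$ onto $\mathbb R^{m(r-1)}$. Let $\mathcal V_0$ be the kernel of this map and $\mathcal V_1$ a complement.

Next we set up contours in the usual way; compare [Z] and [FV, Ch. 7]. A *contour* $\gamma$ is a finite component $S$ of the defect set of some configuration, together with the spins on $S$. Write $|\gamma|=|S|$ and $\bar\gamma=\bar S$.

The sites outside $S$ and adjacent to it are correct. By Lemma 2.1(ii), those in a given component of $X\setminus S$ are $p$-correct for a single $p$, the *label* of that component. We call $\gamma$ a *$q$-contour* if the infinite component has label $q$. The finite components are denoted by $V_i$ and their labels by $q_i$. Each $V_i$ has connected complement, and $\sum_i|\partial V_i|\le\Delta|\gamma|$.

Let $\sigma^\gamma$ extend the spins of $\gamma$ by the labels, and put $U(\gamma)=\sum_{x\in S}u_x(\sigma^\gamma)$. Contours are *compatible* if their supports are disjoint and not adjacent. By Lemma 2.1(i), $|\bar\gamma|\le C|\gamma|^d$, and at most $C^n$ contours with $|\gamma|=n$ have a given site in $\bar\gamma$.

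For finite $\Lambda$, let $Z_q(\Lambda)$ be the sum of $\exp(-\beta\sum_{x\in\Lambda}u_x)$ over the configurations in which all sites outside $\Lambda^\circ$ are $q$-correct. The *weight* of a $q$-contour is
$$w(\gamma)=e^{-\beta U(\gamma)+\beta e_q(S)}\prod_i\frac{Z_{q_i}(V_i)}{Z_q(V_i)}.$$
Suppose that $X\setminus\Lambda$ is connected. Sum first over the external contours, meaning those with maximal $\bar\gamma$. Each contributes $e^{-\beta U(\gamma)}\prod_iZ_{q_i}(V_i)$, which equals $w(\gamma)e^{-\beta e_q(S)}\prod_iZ_q(V_i)$. Iterating inside the $V_i$ gives
$$Z_q(\Lambda)=e^{-\beta e_q(\Lambda)}\sum_\Gamma\prod_{\gamma\in\Gamma}w(\gamma). \tag{5}$$
Here $\Gamma$ runs over the families of pairwise compatible $q$-contours with $\bar\gamma\subset\Lambda^\circ$.

Let $S^+$ be the set of sites within graph distance two of $S$. A $q$-contour $\gamma$ occurs in $\sigma$ exactly when $\sigma=\sigma^\gamma$ on $S^+$. Conditioning on the spins outside $\bar\gamma$ shows that every Gibbs state satisfies
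$$\nu(\gamma\text{ occurs})=w(\gamma)\,\nu(\sigma\equiv q\text{ on }S^+). \tag{6}$$
The same holds for the measure associated with any $Z_p(\Lambda)$, provided $\bar\gamma\subset\Lambda^\circ$.

We truncate the weights as in [Z], using a smooth cutoff as in [BK]. Choose a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi(s)\le\min(s,2)$, equal to $s$ for $s\le1$ and constant for $s\ge3$. Put
$$\tilde w(\gamma)=\beta^{-|\gamma|/2}\,\chi\big(\beta^{|\gamma|/2}w(\gamma)\big).$$
Then $\tilde w(\gamma)\le w(\gamma)$, with equality if $w(\gamma)\le\beta^{-|\gamma|/2}$. For any finite $\Lambda$, let $\tilde Z_q(\Lambda)$ be the right-hand side of (5) with $\tilde w$ in place of $w$.

**Proposition 3.4.** *For large $\beta$ there are $C^\infty$ maps $\psi_q:\mathcal V\to\mathcal B(X)$ such that $f_q=e_q-\psi_q$ satisfies*
$$|\log\tilde Z_q(\Lambda)+\beta f_q(\Lambda)|\le|\partial\Lambda|\quad\text{for all finite }\Lambda. \tag{7}$$
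*Moreover, $\|\psi_q\|+\|D\psi_q\|\le\eta$ on $\mathcal V$, where $\eta=\eta(\beta)\to0$ as $\beta\to\infty$.*

*Proof.* For a suitable $C_0$, the weight $w(\gamma)$ is unchanged by any translation that takes a site of $\gamma$ to a $C_0|\gamma|$-equivalent site. Let $W$ be the Banach space of complex weights $z$ on $q$-contours with this invariance, normed by $\sup_\gamma\beta^{|\gamma|/4}|z(\gamma)|$.

We use the theorem of Kotecký and Preiss [KP]. Suppose that $a,b\ge0$ and that for every $\gamma$,
$$\sum_{\gamma'\text{ incompatible with }\gamma}|z(\gamma')|e^{a(\gamma')+b(\gamma')}\le a(\gamma).$$
Then the logarithm of the partition function of any finite set of contours is $\sum_Kc_z(K)$. The sum is over its *clusters*, the subsets that are connected under incompatibility. Each $c_z(K)$ is a holomorphic function of the weights in $K$, and
$$\sum_{K\ni\gamma}|c_z(K)|\prod_{\gamma'\in K}e^{b(\gamma')}\le a(\gamma).$$

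For large $\beta$ and $\|z\|_W<1$, the hypothesis holds with $a(\gamma)=|\gamma|$ and $b(\gamma)=\frac16|\gamma|\log\beta$. With $\bar K=\bigcup_{\gamma\in K}\bar\gamma$ and $\|K\|=\sum_{\gamma\in K}|\gamma|$, we obtain
$$\sum_{K:\,x\in\bar K}|c_z(K)|\,\beta^{\|K\|/8}\le\sum_{\gamma:\,x\in\bar\gamma}|\gamma|\,\beta^{-|\gamma|/24}\le1. \tag{8}$$
Define
$$\Psi(z)(x)=\sum_{K:\,x\in\bar K}\frac{c_z(K)}{|\bar K|}.$$
The terms with $\|K\|=n$ form a $Cn$-local function of $x$ bounded by $\beta^{-n/8}$. Its norm is at most $Ce^{Cn}\beta^{-n/8}$. So $\Psi$ is a holomorphic map from the unit ball of $W$ to the complexification of $\mathcal B(X)$, bounded uniformly in large $\beta$. By Cauchy's estimate, its derivative is uniformly bounded on the ball of radius $1/2$.

The $k$-th derivative of $\log w(\gamma)$ in $\varphi$ is bounded by $C_k(\beta|\bar\gamma|)^k$. All derivatives of $s\mapsto\chi(e^s)$ are bounded. Hence $\varphi\mapsto\tilde w\in W$ is smooth, with
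$$\|\tilde w\|_W\le2\beta^{-1/4},\qquad \|D\tilde w\|_W\le C\beta\sup_{n\ge1}n^d\beta^{-n/4}=o(\beta).$$
Thus $\psi_q=\beta^{-1}\Psi(\tilde w)$ has the stated bounds.

Finally, $\bar K$ is connected. So a cluster contributes to the left-hand side of (7) only if $\bar K$ meets $\Lambda\setminus\Lambda^\circ$. This set has at most $|\partial\Lambda|$ elements, and (7) follows from (8). $\Box$

Put $\kappa_0=\varrho/(8\Delta)$.

**Lemma 3.5.** *Let $\beta$ be large, $\|\varphi\|\le\varrho/8$ and $v\in(0,\infty]$. Suppose that $|(f_p-f_q)(A)|\le\kappa_0|\partial A|$ for all $p,q$ and all finite $A$ with $|A|\le v$. Then every contour with $|\bar\gamma|\le v$ satisfies*
$$\tilde w(\gamma)=w(\gamma)\le e^{-\beta\varrho|\gamma|/2}.$$

*Proof.* Use induction on $|\bar\gamma|$. By the inductive hypothesis and (5), $Z_p(V_i)=\tilde Z_p(V_i)$ for all $p$. The Peierls condition and (7) give
$$\log w(\gamma)\le-\tfrac34\beta\varrho|\gamma|+(\beta\kappa_0+2)\Delta|\gamma|\le-\tfrac12\beta\varrho|\gamma|.$$
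For large $\beta$, the truncation does not alter such a weight. $\Box$

We are now ready for the phase rule.

**Theorem 1.** *For every sufficiently small $\varepsilon>0$ there is $\beta_0$ with the following property. For each $\beta\ge\beta_0$ there is a $C^\infty$ map $G_\beta:\mathcal V_0\to\mathcal V_1$ such that, for $\|\varphi\|<\varepsilon$, the following are equivalent:*

(i) *The $r$ phases coexist at $(\beta,\varphi)$.*

(ii) *All differences $f_p-f_q$ are balanced.*

(iii) *$\varphi$ lies on the graph of $G_\beta$.*

*Moreover, $G_\beta$ and $DG_\beta$ tend to zero uniformly as $\beta\to\infty$. In particular, the coexistence set in $\{\|\varphi\|<\varepsilon\}$ is a nonempty smooth manifold of codimension $m(r-1)$.*

*Proof.* (ii)⇔(iii). Condition (ii) reads
$$\ell(e_q-e_r)=\ell(\psi_q-\psi_r),\qquad q<r.$$
Write $\varphi=\varphi_0+\varphi_1$ with $\varphi_i\in\mathcal V_i$. The left-hand side is an invertible linear function of $\varphi_1$. The right-hand side is smooth and is $O(\eta)$ together with its derivative. The contraction principle and the implicit function theorem give a unique smooth solution $\varphi_1=G_\beta(\varphi_0)$, with $\|G_\beta\|+\|DG_\beta\|\le C\eta$.

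(ii)⇒(i). We have $\|f_p-f_q\|\le C\varepsilon+2\eta$. By (2), Lemma 3.5 applies with $v=\infty$. Let $\Lambda$ be the set of sites in a large cube, and consider the measure associated with $Z_q(\Lambda)$. By (6), every contour has probability at most $e^{-\beta\varrho|\gamma|/2}$.

If $\sigma_x\ne q$, then $x\in\bar\gamma$ for some contour $\gamma$ of $\sigma$. A connected set $A$ of defects lies in the support of a single contour. Summing over contours bounds the probabilities of these two events by $e^{-\beta\varrho/4}$ and $e^{-\beta\varrho|A|/4}$, respectively. Any weak limit point as $\Lambda\uparrow X$ is therefore a $q$-phase.

(i)⇒(ii). Let $\nu$ be a $q$-phase and $\gamma$ a $q$-contour. By Markov's inequality, with probability at least $1/2$ at most $2|S^+|/\beta$ spins in $S^+$ differ from $q$. Some particular configuration on $S^+$ of this kind has probability at least $\frac12|\mathcal S|^{-|S^+|}$. Changing its exceptional spins to $q$ changes the energy by at most $C|S^+|/\beta$. The DLR equations therefore give
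$$\nu(\sigma\equiv q\text{ on }S^+)\ge C^{-|\gamma|}.$$
By (6), $w(\gamma)\le(C/\beta)^{|\gamma|}\le\beta^{-|\gamma|/2}$.

This holds for every $q$, so $\tilde w=w$ for all contours. Thus $Z_q(\Lambda)=\tilde Z_q(\Lambda)$ whenever $X\setminus\Lambda$ is connected. On the other hand, overwriting the spins within graph distance two of $X\setminus\Lambda$ shows that
$$|\log Z_p(\Lambda)-\log Z_q(\Lambda)|\le C\beta|\partial\Lambda|.$$
By (7), $|(f_p-f_q)(\Lambda)|\le C|\partial\Lambda|$ for all finite $\Lambda$ with connected complement.

Now let $A$ be any finite set. Each component $A'$ of $A$ equals $\bar A'$ minus the finite components of $X\setminus A'$. These sets all have connected complements, and together their edge boundaries partition $\partial A$. So the bound extends to $A$. $\Box$

**Corollary 3.6.** *Let $m\ge2$, $\beta\ge\beta_0$ and $\varphi'\in\mathcal V$. For Lebesgue almost every $\varphi$, the line $\varphi+\mathbb R\varphi'$ contains no coexistence point of norm less than $\varepsilon$.*

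*Proof.* The exceptional $\varphi$ form the smooth image of a manifold of dimension less than $\dim\mathcal V$. $\Box$

**Remark 1.** For $r=2$ and $m=1$, every line that is transversal to $\mathcal V_0$ and passes close to the origin contains a coexistence point at low temperature. For $m\ge2$, equality of the mean values of $f_1$ and $f_2$ is only one of the $m$ conditions. The other conditions concern terms of lower order than the volume, which the ergodic theorem does not see.

## 4. Specializing the Main Theorem

When $m=m_+$, the bound on defects in Definition 2.2 is not needed. Off the coexistence manifold, however close to it, one of the ground states is lost on a fixed fraction of the sites.

**Theorem 2.** *Assume that $m=m_+$. For every sufficiently small $\varepsilon>0$ there are $\delta>0$ and $\beta_0$ such that, for $\beta\ge\beta_0$ and $\|\varphi\|<\varepsilon$, the conditions of Theorem 1 are equivalent to the following:*

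(iv) *For every $q\in\{1,\dots,r\}$, some Gibbs state $\nu$ satisfies*
$$\liminf_{L\to\infty}\frac1{|X\cap B(0,L)|}\sum_{x\in X\cap B(0,L)}\nu(\sigma_x\ne q)<\delta.$$

*Proof.* Clearly (i) implies (iv) once $\beta>1/\delta$. Suppose that (ii) fails. We take $\beta$ so large that $\eta\le\varepsilon$, which gives $\|f_q-f_p\|\le C\varepsilon$.

*Step 1: choice of scales.* Put
$$F_{qp}=\pi_+P(f_q-f_p),\qquad b_j=\lambda^{-j(d-1)}\max_{p,q}\|M^jF_{qp}\|_\infty .$$
Since $m=m_+$, we have $\mathcal N=\ker(\pi_+P)$. So some $F_{qp}$ is nonzero, and each $f_q-f_p-JF_{qp}$ is balanced with norm at most $C\varepsilon$. By the definition of $E_+$, there is $\theta>1$ with
$$b_0\le C\varepsilon,\qquad b_{j+1}\le Cb_j,\qquad b_{j+k}\ge c\,\theta^kb_j .$$

Let $n\ge n_0$ be minimal with $b_n\ge\varepsilon$. Then $b_n\le C\varepsilon$. Apply Lemma 3.2 and (4) to $JF_{qp}$, and apply (2) to the balanced remainder. For all $p,q$ and $A$ we get
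$$|(f_q-f_p)(A)|\le\kappa\big(|\partial A|+\lambda^{-n}|A|\big),\qquad\text{where }\kappa=C\varepsilon. \tag{9}$$

Let $K$ be a constant to be fixed below. Choose $k=k(K,\varepsilon)$ large and put $N=n+k$. By (2) and (4), the sum of $f_q-f_p$ over the block of $\lambda^Nt$ is
$$(M^NF_{qp})(t)+O(\varepsilon\lambda^{N(d-1)}).$$
The main term depends only on the label of $t$, and $b_N\geq c\,\theta^k\varepsilon$. We can therefore fix $p,q$ and a label such that every $N$-block $\Lambda_*$ with this label satisfies
$$(f_q-f_p)(\Lambda_*)\ge K\lambda^{N(d-1)}. \tag{10}$$

*Step 2: an auxiliary field.* Add $h\,1_{\{\sigma_x\ne q\}}$ to $\varphi_x$, where $h=2\kappa\lambda^{-n}$. Mark the quantities of this model by primes. By Proposition 3.4,
$$\big|f'_a-f_a-h1_{\{a\ne q\}}\big|\le\eta h\qquad\text{for all }a\in\{1,\dots,r\}.$$
Hence (9) gives
$$(f'_q-f'_a)(A)\le\kappa|\partial A|\quad\text{for all $a$ and all finite }A. \tag{11}$$
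It also gives $|(f_a'-f_b')(A)|\le6\kappa|\partial A|$ for all $a,b$ whenever $|A|\le\lambda^n$.

Call a contour *small* if $|\bar\gamma|\le\lambda^n$, and *large* otherwise. For small $\varepsilon$, Lemma 3.5 shows that $\tilde w'=w'$ on small contours.

Let $Y(\Lambda)$ be the sum of $\prod_\gamma e^{-\beta\varrho|\gamma|/2}$ over all compatible families of large contours, with arbitrary labels and with $\bar\gamma\subset\Lambda^\circ$. Large contours have $|\gamma|\ge c\lambda^{n/d}$, so
$$\log Y(\Lambda)\le|\Lambda|\sum_{j\ge c\lambda^{n/d}}C^je^{-\beta\varrho j/2}\le C\lambda^{-n}|\Lambda|. \tag{12}$$
We claim that for all $a$ and all finite $\Lambda$ with connected complement,
$$Z'_a(\Lambda)\le Y(\Lambda)\exp\big(-\beta f'_q(\Lambda)+(\beta\kappa+1)|\partial\Lambda|\big). \tag{13}$$

Use induction on $|\Lambda|$. Fix the family $\Gamma$ of large external contours, and let $O=\Lambda\setminus\bigcup_{\gamma\in\Gamma}\bar\gamma$. The other external contours, and all contours inside them, are small and have $\bar\gamma\subset O^\circ$. Summing over them as in (5), we obtain
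$$Z_a'(\Lambda)\le\sum_\Gamma\tilde Z'_a(O)\prod_{\gamma\in\Gamma}\Big(e^{-\beta U'(\gamma)}\prod_iZ'_{q_i}(V_i)\Big).$$
Estimate $\tilde Z_a'(O)$ by (7) and (11), and $Z'_{q_i}(V_i)$ by the inductive hypothesis. We also have
$$U'(\gamma)\ge f'_q(S)+(\varrho-C\varepsilon)|\gamma|,\qquad |\partial O|+\sum_{\gamma\in\Gamma}\sum_i|\partial V_i|\le|\partial\Lambda|+\Delta\sum_{\gamma\in\Gamma}|\gamma|.$$
For small $\varepsilon$ and large $\beta$, this proves (13) with $Y(\Lambda)$ replaced by
$$\sum_\Gamma\prod_{\gamma\in\Gamma}\Big(e^{-\beta\varrho|\gamma|/2}\prod_iY(V_i)\Big).$$
This expression is at most $Y(\Lambda)$, because a compatible family determines its external members. The claim follows.

*Step 3: conclusion.* Let $\nu$ be any Gibbs state of the original model. Let $\mathcal E$ be the event that at most $\delta_1|\Lambda_*|$ spins in $\Lambda_*$ differ from $q$. Overwriting the boundary layer of $\Lambda_*$ by $q$ preserves $\mathcal E$. On $\mathcal E$, the auxiliary field has energy at most $h\delta_1|\Lambda_*|$. The DLR equations therefore give
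$$\nu(\mathcal E)\le e^{C\beta|\partial\Lambda_*|+\beta h\delta_1|\Lambda_*|}\,\frac{Z'_q(\Lambda_*)}{Z_p(\Lambda_*)}.$$
Now use $Z_p\ge\tilde Z_p$, together with (7), (10), (12) and (13). We find
$$\log\nu(\mathcal E)\le\beta\lambda^{N(d-1)}\Big(-K+C_1+C_1\lambda^k\big(\delta_1+\eta+\beta^{-1}\big)\Big),$$
where $C_1$ is independent of $K$, $k$ and $n$.

Take $K=C_1+2$, which fixes $k$. Then take $\delta_1$ small and $\beta_0$ large so that the last term in the bracket is at most $1$. These choices do not depend on $n$ or $\varphi$. It follows that $\nu(\mathcal E)\le1/2$, so
$$\sum_{x\in\Lambda_*}\nu(\sigma_x\ne q)\ge\tfrac12\delta_1|\Lambda_*|.$$
By repetitivity, the $N$-blocks with a given label cover a set of sites of lower density at least $c$, independently of $N$. So (iv) fails with $\delta=c\,\delta_1/2$. $\Box$

The hypothesis of Theorem 2 can often be read off from the substitution matrix. Recall that $T$ *forces its border* if, for some $n$, the label of $t$ determines the tiles touching $\lambda^nt$.

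**Corollary 4.1.** *Suppose that $T$ forces its border and that its substitution matrix has no eigenvalue of modulus $\lambda^{d-1}$. Then $m=m_+$. Hence conditions (i)–(iv) define the same manifold, of codimension $m_+(r-1)$.*

*Proof.* For local $F$, the function $M^nF$ belongs to $\mathcal L_0$ for large $n$. As $M$ is invertible on $E$, we get $E\subset\mathcal L_0$, and hence $E=E_+$. Now use (3). $\Box$

Products of one-dimensional tilings give examples. A substitution forces its border if all images begin with a common letter and end with a common letter. So does its $d$-fold product, whose matrix is the $d$-th tensor power.

- The tiling by unlabelled unit cubes has $m=1$. Here Theorem 1 is the classical rule.
- The Fibonacci tiling is generated by $a\mapsto aab$, $b\mapsto ab$, with eigenvalues $\lambda$ and $\lambda^{-1}$. The $d$-fold product has eigenvalues $\lambda^{d-2j}$. So $m=1$, and the classical rule survives.
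- The substitution
$$0\mapsto00101,\qquad1\mapsto01111 \tag{14}$$
has eigenvalues $5$ and $2$. Its $d$-fold product has eigenvalues $5^{d-j}2^j$ with multiplicities $\binom dj$. So $m=d+1$, and $d+1$ parameters must be tuned to make two phases coexist.

## 5. Applications

We begin with the Ising antiferromagnet on the vertices of a rhombic Penrose tiling,
$$H=\sum_{\text{rhombus edges }xy}s_xs_y-h\sum_xs_x,\qquad s_x=\pm1 .$$
The vertex set $X$ is locally derived from a tiling by Robinson triangles, whose hull contains a self-similar tiling [BG]. Thus Section 3 applies.

We need de Bruijn's description of $X$ [dB], in the form given in [BG, Ch. 7]. Let $\xi=e^{2\pi i/5}$, let $*$ be the Galois automorphism $\xi\mapsto\xi^2$, and let $\tau$ be the golden mean. Let $\Pi$ be the pentagon with vertices $\xi^j$. For generic $z_0\in\mathbb C$, the set
$$X=\bigcup_{j=1}^4\big\{z\in\mathbb Z[\xi]:\ z\equiv j \bmod (1-\xi),\ z^*\in z_0+W_j\big\},$$
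with
$$(W_1,W_2,W_3,W_4)=(\Pi,\,-\tau\Pi,\,\tau\Pi,\,-\Pi),$$
is the vertex set of a Penrose tiling. The $j$-th set has density proportional to the area of $W_j$, and its $*$-image is uniformly distributed in $z_0+W_j$.

The index $j$ changes by $\pm1$ along each rhombus edge, with a sign determined by the direction of the edge. All four values occur in every large ball. So $\operatorname{par}(x)=(-1)^j$ is a local function, and it describes the bipartition of the Penrose graph.

In the variables $\sigma_x=\operatorname{par}(x)s_x$, the model becomes, up to a constant,
$$u^0_x=\#\{y: xy\text{ is a rhombus edge},\ \sigma_y\ne\sigma_x\},\qquad \varphi_x=-h\operatorname{par}(x)\sigma_x .$$
The Peierls condition holds. Indeed, each defect $x$ is within distance $R+C$ of an endpoint $y$ of a disagreeing rhombus edge, with $C$ independent of $R$. All sites within $R-1$ of $y$ are defects, so $x$ and $y$ lie in the same component.

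The $\pm$-phases of Definition 2.2 are the *Néel phases*. For $h=0$ we have $f_+=f_-$ by symmetry, so both exist at low temperature.

**Theorem 3.** *There are $h_0,\beta_0>0$ such that, for $\beta\ge\beta_0$ and $0<|h|<h_0$, the Ising antiferromagnet has no Néel phase on any rhombic Penrose tiling.*

*Proof.* We first show that $\operatorname{par}$ is not balanced. This property depends only on the finite patterns, so we may use the set $X$ above.

For even $n$, put $k_n=4\pi\tau^{-n}$ and $\omega=4\pi\tau^n$. For $z\in\mathbb Z[\xi]$, the trace of $\tau^{-n}z$ equals $2\tau^{-n}\operatorname{Re}z+2\tau^n\operatorname{Re}z^*$ and is an integer. Thus
$$e^{ik_n\operatorname{Re}z}=e^{-i\omega\operatorname{Re}z^*}.$$
Let $c_n$ be the mean of $\operatorname{par}(x)e^{ik_n\operatorname{Re}x}$ over $X$. By uniform distribution,
$$|c_n|=c\,\Big|\operatorname{Im}\Big(\int_\Pi+\int_{\tau\Pi}\Big)e^{-i\omega\operatorname{Re}v}\,dv\Big|.$$

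The length of the section $\Pi\cap\{\operatorname{Re}v=s\}$ is piecewise linear in $s$. It has a single jump, of size $l=2\sin(\pi/5)$, at $s=-\tau/2$. Integration by parts shows that the sum of the two integrals equals
$$\frac{l}{i\omega}\big(e^{2\pi i\tau^{n+1}}+\tau e^{2\pi i\tau^{n+2}}\big)+O(\omega^{-2}).$$
Both exponentials tend to $1$, since $\tau$ is a Pisot number. Hence $|c_n|\ge ck_n$ for large even $n$.

Suppose that $\operatorname{par}$ is balanced. Decomposing a finitely supported function $v$ into level sets gives
$$\Big|\sum_x\operatorname{par}(x)v(x)\Big|\le C\sum_{x,y\text{ adjacent}}|v(x)-v(y)|.$$
Take a set $I$ of $N$ large even integers, and put
$$g(s)=\sum_{n\in I}\frac{\bar c_n}{|c_n|k_n}e^{ik_ns}.$$
Apply the inequality to $g(\operatorname{Re}x)$ restricted to a large square, divide by the number of sites, and let the square grow. The left-hand side tends to $\sum_{n\in I}|c_n|/k_n\ge cN$. In the limit, the right-hand side is at most a constant times the mean of $|g'|$. By Parseval's identity, this mean is at most $\sqrt N$. For large $N$ we have a contradiction.

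Since $\mathcal N$ is closed, $\operatorname{par}$ has positive distance from it. Proposition 3.4 and the symmetry at $h=0$ give
$$\|f_+-f_-+2h\operatorname{par}\|\le2\eta|h|.$$
So $f_+-f_-$ is not balanced when $\beta$ is large and $h\ne0$. By Theorem 1, the two Néel phases do not both exist.

Finally, $x\mapsto-x$ preserves the hull and replaces the index $j$ by $5-j$. It therefore exchanges the two Néel configurations. If one Néel phase existed, so would the other. $\Box$

**Remark 2.** The function $\operatorname{par}$ has mean zero and is not balanced, so $m\ge2$ for the Penrose tiling. The proof also shows that for every $h\ne0$, the energy of either Néel configuration can be lowered by flipping finitely many spins. On the square lattice, by contrast, both Néel phases persist in a weak field. The mechanism is a deterministic version of the one found by Fishman and Aharony for disordered antiferromagnets [FA]. Local sublattice imbalance on the Penrose graph was studied in [DFK].

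**Remark 3.** Theorem 3 concerns phases in the sense of Definition 2.2. We do not prove the density statement of Theorem 2 when $m>m_+$. Nor do Theorems 1–3 exclude transitions between other, spatially modulated states.

We close with a class of models in which the first-order transition disappears completely. Let $\zeta$ be a primitive substitution of constant length $\lambda$ on $\{0,1\}$. Assume that $\zeta(0)\le\zeta(1)$ letter by letter, with strict inequality in at least two positions. The substitution (14) is an example.

Let $\Omega$ be the subshift of $\zeta$, with its unique invariant probability measure. For $v=(v^1,\dots,v^d)\in\Omega^d$, consider the nearest-neighbour Ising ferromagnet on $\mathbb Z^d$,
$$H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_x\Big(s+t\sum_{i=1}^dv^i_{x_i}\Big)\sigma_x .$$
The field is linearly repetitive. By [DL], the pressure $p(s)$ exists and does not depend on $v$.

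**Theorem 4.** *Let $d\ge2$, $\beta>0$ and $t\ne0$ be arbitrary. Then $p$ is differentiable on $\mathbb R$, and $p'$ is Hölder continuous with an exponent depending only on $\zeta$ and $d$. For every $s$, the Gibbs state is unique for almost every $v$.*

*Proof.* By spin flip we may assume $t>0$. By primitivity, $\zeta(0)$ and $\zeta(1)$ agree somewhere. After replacing $\zeta$ by $\zeta^2$, they agree at a position $j_0$ lying between two positions where they differ. In this proof, constants may depend on $\zeta,d,\beta,t$, but not on $s$.

An *$n$-cube of type* $a\in\{0,1\}^d$ is a cube of side $\lambda^n$ carrying the field $s+t\sum_i\zeta^n(a_i)_{x_i}$. Let $\mu^\pm_{n,a}(x)$ be the expectation of $\sigma_x$ in this cube with $\pm$ boundary conditions. Let $D_n$ be the maximum over $a$ of the spatial average of $\mu^+_{n,a}-\mu^-_{n,a}$. By the FKG inequality, plus expectations decrease and minus expectations increase with the volume [FV, Ch. 3].

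Let $Q$ be a cube of side $L=\lambda^{n+1}$, and let $Q_0$ be its subcube of side $\lambda^n$ in position $(j_0,\dots,j_0)$. We compare the types $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$ on $Q$. They induce the same type on $Q_0$. We claim that for large $n$,
$$\mu^+_{n+1,\mathbf 0}(x)-\mu^-_{n+1,\mathbf 1}(x)\le\lambda^{-n}\qquad\text{for all }x\in Q_0. \tag{15}$$

Let $g\ge0$ be the field of type $\mathbf 1$ minus the field of type $\mathbf 0$. The words $\zeta^{n+1}(0)$ and $\zeta^{n+1}(1)$ differ in at least $J=2^n$ positions on each side of the interval corresponding to $Q_0$. Choose such positions
$$a_1<\dots<a_J<b_J<\dots<b_1.$$
Let $\Sigma_j$ consist of the sites of $[a_j,b_j]^d$ with some coordinate equal to $a_j$ or $b_j$. These shells are disjoint, each separates $Q_0$ from the outside of $Q$, and $g\ge t$ on them.

We use duplicated variables as in [Le]. Let $\sigma$ and $\sigma'$ be independent samples from the two measures in (15), in that order. Condition on $\sigma+\sigma'$. On the set where $\sigma+\sigma'=0$, the variables $(\sigma-\sigma')/2$ form an Ising ferromagnet with coupling $2$, field $-g$ and plus boundary conditions.

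In its Edwards–Sokal representation [ES], a set $\omega$ of open edges has weight
$$(e^{4\beta}-1)^{|\omega|}\,e^{-\beta g(K)}\prod_{K'}2\cosh(\beta g(K')).$$
Here $K$ is the set of sites of $Q$ connected to the outside, and $K'$ runs over the other clusters. Given $\omega$, each $K'$ has nonpositive mean spin. So the left-hand side of (15) is at most $2\,\mathbb P(x\in K)$.

Put $y_j=|K\cap\Sigma_j|$ and $Y_j=\sum_{i\ge j}y_i$. Close the open edges leading from $K\cap\Sigma_j$ out of $[a_j,b_j]^d$. There are at most $2dy_j$ of them. This disconnects $K\cap[a_j,b_j]^d$ from the outside, so it multiplies the weight by at least $e^{2\beta tY_j-8\beta dy_j}$. Among configurations with $y_j=y$, each image has at most $(2dL^d+1)^{2dy}$ preimages. Hence, for $B=C\log L$ with $C$ large,
$$\mathbb P(y_j\ge1,\ Y_j\ge By_j)\le\sum_{y\ge1}\Big((2dL^d+1)^{2d}e^{8\beta d-2\beta tB}\Big)^y\le L^{-4}.$$

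Suppose that $x\in K$ and that none of these $J$ events occurs. Then all $y_j$ are at least $1$, and $Y_{j+1}\le(1-1/B)Y_j$. This gives
$$1\le Y_J\le L^de^{-(J-1)/B},$$
which is false for large $n$, because $J=2^n$ and $B=O(n)$. Thus $\mathbb P(x\in K)\le JL^{-4}$, and (15) follows.

Choose $k$ such that $\zeta^k(0)$ and $\zeta^k(1)$ each contain both letters. An $(n+1+k)$-cube consists of $N=\lambda^{d(k+1)}$ $n$-cubes, and it contains $(n+1)$-cubes of types $\mathbf 0$ and $\mathbf 1$. On each $n$-cube, the average difference between the plus and minus expectations of the large cube is at most $D_n$.

For the two corresponding copies of $Q_0$ we have a better bound. The sum of their two averages is at most the average over $Q_0$ of
$$(\mu^+_{n+1,\mathbf 1}-\mu^-_{n+1,\mathbf 0})+(\mu^+_{n+1,\mathbf 0}-\mu^-_{n+1,\mathbf 1}).$$
The first bracket has average at most $D_n$, since the two fields agree on $Q_0$. The second is bounded by (15). Therefore
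$$D_{n+k+1}\le(1-1/N)D_n+\lambda^{-n}.$$
It follows that $D_n\le C\lambda^{-\alpha n}$ uniformly in $s$, where $\alpha>0$ depends only on $\zeta$ and $d$.

For every $v$, the lattice is a union of $n$-cubes. By translation invariance, the difference between the infinite-volume plus and minus expectations of $\sigma_0$ has mean over $v$ at most $D_n$. So for almost every $v$ this difference vanishes at every site. This is equivalent to uniqueness of the Gibbs state.

Finally, let $\bar\mu_n^\pm(s)$ be the average of $\mu^\pm_{n,a}(x)$ over $x$ and over the types $a$, weighted by their frequencies. The sequence $\bar\mu_n^+$ decreases, the sequence $\bar\mu^-_n$ increases, and $0\le\bar\mu_n^+-\bar\mu_n^-\le D_n$. So both converge uniformly to one function $\bar\mu$.

The functions $\beta\bar\mu_n^+$ are the derivatives of averaged finite-volume pressures, which converge to $p$. Hence $p'=\beta\bar\mu$. Since $\bar\mu_n^+$ has Lipschitz constant at most $\beta\lambda^{nd}$,
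$$|\bar\mu(s)-\bar\mu(s')|\le C\lambda^{-\alpha n}+\beta\lambda^{nd}|s-s'|.$$
Optimizing over $n$ gives the Hölder exponent $\alpha/(\alpha+d)$. $\Box$

## Appendix A. Geometry of the Site Graph

We prove Lemma 2.1. Let $\rho$ be the covering radius of $X$, so that $R\ge10\rho$. Every curve in $\mathbb R^d$ can be followed by a path of sites that stays within distance $\rho$ of it.

(i) Let the finite set lie in $B(z,L)$. Since $d\ge2$, any two sites outside $B(z,L+\rho)$ are joined by a path avoiding $B(z,L)$. For connected $S$ we can take $L=R|S|$.

(ii) This is an argument of Timár [Ti]. We first show that every cycle is a sum of triangles modulo $2$. View the cycle as a polygonal loop, and fill it with a disc triangulated so finely that the image of each triangle has diameter at most $\rho$. Replace each vertex by a nearest site. This expresses a modified cycle as a sum of triangles, where each original edge has been replaced by a nearby path. All sites on such an edge and its path are within $R/2+2\rho\le R$ of a site nearest the midpoint of the edge. So the edge and the path also differ by a sum of triangles.

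Now suppose that the sites of $V$ adjacent to $X\setminus V$ split into two nonempty, nonadjacent parts $P_1,P_2$. Every triangle contains an even number of edges from $P_1$ to $X\setminus V$, and hence so does every cycle. But $V$ and $X\setminus V$ are connected, so some cycle leaves $V$ just once, through $P_1$, and returns through $P_2$. This is a contradiction.

(iii) Let $\hat A$ be the union of the Voronoi cells of the sites of $A$. Sites whose cells touch are adjacent, so $\hat A$ has perimeter at most $C|\partial A|$. The sum in question is at most
$$C\int_{|v|\le L+2\rho}\int|1_{\hat A}(z+v)-1_{\hat A}(z)|\,dz\,dv\le CL^{d+1}|\partial A|.$$

(iv) If $x\in X\setminus\Lambda$, there is a unit vector $v$ with $(y-x)\cdot v\le0$ for all $y\in K$. The site $x$, followed by sites nearest to $x+2j\rho v$ for $j=1,2,\dots$, gives a path to infinity avoiding $\Lambda$. Now use (i). $\Box$
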